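\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Fault-tolerant computation in a stacked quantum memory with additive overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum rank-metric codes correct $t$ faulty gates in a Clifford circuit running on all $\ell$ layers of a stacked memory with $n$ cells.
Their optimal parameters are known, but the guarantee assumes perfect encoding and perfect syndrome measurement.
We remove these assumptions, together with the restriction to Clifford gates.
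For $\ell\geq n$, we measure the syndrome of an optimal code with $O(nt)$ noisy cell operations, without reducing the number of faults corrected.
This is within a constant factor of the unprotected measurement circuit.
We then apply any Clifford circuit with $s$ gates to the data of every layer, using $s+O(nt)$ cell operations, $n+O(t)$ cells and a polynomial-time decoder.
The protocol tolerates $t$ faults at arbitrary locations.
Only faults in the initial encoding and the final unencoding leave an error, on one cell each.
It extends to circuits with CCZ gates, and is therefore universal.
\end{abstract}

\maketitle

\section{Introduction}

A quantum circuit is usually protected by replacing each of its gates with a larger gadget acting on encoded qubits~\cite{shor}.
Delfosse and Z\'emor~\cite{dz} found that this replacement can be avoided when the same Clifford circuit runs on every layer of a stacked memory, which consists of $n$ cells of $\ell$ qubits.
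The error left by $t$ faulty gates may cover the whole memory, but as a matrix it has rank at most $4t$.
For odd $n$, their quantum Gabidulin codes correct this error while storing $n(n-16t)$ logical qubits in an $n\times n$ memory.

The coding problem has since been solved.
Nizuka and Matsumoto~\cite{nm} gave a Hermitian construction.
Kim {\em et al.}~\cite{kim} obtained the optimal CSS codes and an efficient decoder for the original family.
Matsumoto and \"Ozbudak~\cite{mo} showed that the largest number of logical qubits at rank distance $8t+1$ is
\begin{align}
\label{eq:optimal}
k=\ell n-8t\max(\ell,2n),
\end{align}
and that a stabilizer code attains it whenever it is positive.
The resulting guarantee~\cite[Lemma~2.1]{mo} still confines the faults to the Clifford circuit.
Encoding and recovery are perfect, the output lies in a code that depends on the circuit, and non-Clifford gates are not covered.
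Fault-tolerant syndrome extraction and universality were both left open in~\cite{dz}.

We solve these two problems for every memory for which \cref{eq:optimal} is positive.
To state the costs, suppose that $\ell\geq n$.
\cref{thm:extraction} measures the syndrome once, with $O(nt)$ noisy operations on cells.
As a consequence, the codes attaining \cref{eq:optimal} correct the same number $t$ of faults when the recovery is noisy.
\cref{thm:main} goes further and uses no perfect quantum operation at all.
It applies a Clifford circuit with $s$ gates to the data itself, using $s+O(nt)$ operations on $n+O(t)$ cells.
A layer of CCZ gates costs $O(nt\log 2t)$ more operations.

The protocol leaves the data cells bare and entangles them with a small control register, through the parity checks of a classical Gabidulin code.
This is a form of coherent Pauli check~\cite{roffe,debroy,berg,martiel}.
As with codes assisted by reliable qubits~\cite{brun,fujiwara}, the checks need not commute.
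Our main task is to build the register from noisy cells, in such a way that a fault in its coupling to the memory damages a single memory cell.
For this we combine good quantum LDPC codes~\cite{pk,lz1,lz2} with verified cat states~\cite{shor}.
The use of expanders for cat states appears in~\cite{spidercat}.
Phases are applied to the register by packed secret sharing~\cite{fy}, in the spirit of polynomial codes~\cite{abo}.

General methods could also be adapted to a stacked memory.
Shor's syndrome extraction~\cite{shor} repeats the measurement a number of times that grows with $t$.
Flag gadgets can protect Clifford circuits~\cite{anker}.
Quantum inputs and outputs can be handled by moving the data into a fault-tolerant code~\cite{cfg,gg}, which withstands a constant noise rate.
We do not reach a constant noise rate.
What we gain is that each Clifford gate of the circuit costs exactly one operation, with an additive cost for protection.

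\cref{sec:faults} fixes the fault model.
\cref{sec:toy,sec:controlled} develop the protocol in a toy model with perfect control registers, and \cref{sec:registers} builds these registers from noisy cells.
The two theorems are proven in \cref{sec:extraction,sec:main}.

\section{Faults in a stacked memory}
\label{sec:faults}

A {\em cell} holds $\ell$ qubits, one for each {\em layer}, and its basis states are indexed by $V=\F_2^\ell$.
We write $X(u)\ket a=\ket{a+u}$ and $Z(u)\ket a=(-1)^{u\cdot a}\ket a$, on one cell or on several.
The {\em memory} has $n$ cells.
Up to a phase, a Pauli error on the memory is $Z(z)X(x)$ with $x,z\in V^n$.
Its {\em rank} is the rank of the $\ell\times 2n$ binary matrix $(x|z)$.
The {\em stacked} version of a gate or a circuit $C$ is $C^{\otimes\ell}$, which acts as $C$ on every layer.

An {\em operation} is one of the following:
\begin{itemize}
\item the preparation of a cell in $\ket0^{\otimes\ell}$ or $\ket+^{\otimes\ell}$;
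\item the destructive measurement of a cell in the $X$ or $Z$ basis;
\item a unitary gate within one cell;
\item a stacked two-qubit Clifford gate on any two cells.
\end{itemize}
Gates within a cell need not be stacked.
Some such gates are unavoidable, because a rank-metric code entangles the layers.
Classical computation is reliable, and operations may depend on earlier outcomes.

A {\em fault} is an arbitrary operator acting on the cells of one operation, or on one waiting cell.
It follows the operation, except for a measurement, which it precedes.
Once the fault locations and the measurement outcomes are fixed, the operator applied by a circuit is linear in each fault.
It is therefore enough to study Pauli faults.
We say that a circuit {\em acts as} an operator if it applies a scalar multiple of that operator, for the given Pauli faults and outcomes.
General faults produce linear combinations of the operators that we describe.

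Throughout, $t\geq1$ and \cref{eq:optimal} is positive, which means that $\ell>16t$ and $n>8t$.
The redundancy of an optimal code, counted in cells, is
\begin{align}
r=\left\lceil 8t\max(\ell,2n)/\ell\right\rceil .
\end{align}
We have $8t\leq r\leq n$, and $r\leq16t$ if $\ell\geq n$.
All implied constants are absolute.

We use two known facts, whose short derivations are recalled in \cref{app:standard}.

\begin{lemma}[\cite{dz}]
\label{lem:rank}
Conjugation by a stacked Clifford circuit preserves rank.
Any $f$ Pauli faults in such a circuit amount to an output error of rank at most $4f$.
\end{lemma}

\begin{proposition}[\cite{delsarte,gabidulin}]
\label{prop:gabidulin}
There are Hermitian Pauli operators $h_1,\dots,h_{r\ell}$ on the memory with the following property.
Let $\sigma(E)\in V^r$ record which of them anticommute with $E$.
Any Pauli error $E$ of rank at most $4t$ can be computed from $\sigma(E)$, up to a phase, in polynomial time.
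\end{proposition}

\section{Toy model with perfect control registers}
\label{sec:toy}

A {\em register} of size $\rho$ has basis states $\ket b$ with $b\in V^\rho$.
A {\em toy circuit} uses ordinary cells with their operations, and registers with the following instructions.
When several registers are open, $b$ stands for their joint value.
\begin{itemize}
\item {\em Open} a register in the state $\sum_b\ket b$.
\item Perform a {\em step}: apply $X(\lambda(b))$ or $Z(\lambda(b))$ to one ordinary cell, the {\em target}, where $\lambda$ is an $\F_2$-linear map to $V$.
\item Apply a {\em linear sign} $(-1)^{\zeta\cdot b}$.
\item {\em Close} a register by measuring it in the $X$ basis.
\end{itemize}
We omit normalizations.
At most five registers will be open at a time, each of size at most $3r$.

In the toy model, registers never fail.
Ordinary cells suffer faults as before, and a {\em faulty step} is a perfect step preceded and followed by Pauli errors on its target.
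The {\em cost} of a toy circuit counts $1$ for each step or operation, and $t$ for each opening or closing.

With the operators of \cref{prop:gabidulin}, let
\begin{align}
P(b)=h_1^{b_1}h_2^{b_2}\cdots h_{r\ell}^{b_{r\ell}} .
\end{align}
The {\em protected form} of a memory state $\ket\psi$ is $\sum_b\ket b P(b)\ket\psi$.
After a stacked Clifford circuit $U$ has acted on the memory, we renew the protection by a {\em checkpoint}.
It opens a register $b'$ of size $r$, applies the controlled operator
\begin{align}
\label{eq:checkpoint}
W(b,b')=P(b')\,UP(b)^\dagger U^\dagger
\end{align}
to the memory, and closes $b$.

\begin{lemma}
\label{lem:checkpoint}
Suppose that the protected form of $\ket\psi$ undergoes $U$ and then a Pauli error $E$ of rank at most $4t$.
A perfect checkpoint identifies $E$ in polynomial time and leaves the protected form of $EU\ket\psi$.
\end{lemma}

\begin{proof}
By the definition of $\sigma$,
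\begin{align*}
UP(b)^\dagger U^\dagger\,EU\,P(b)=(-1)^{b\cdot\sigma(U^\dagger EU)}EU .
\end{align*}
Hence the register $b$ is disentangled, and closing it returns $\sigma(U^\dagger EU)$.
By \cref{lem:rank} and \cref{prop:gabidulin}, this determines $U^\dagger EU$, and thus $E$.
\end{proof}

The decoder is the same for every circuit $U$.
It is important that a step may depend on both $b$ and $b'$.
If the old checks were removed before the new ones were applied, a fault in the interval would go unnoticed.

\section{Controlled operations with faulty steps}
\label{sec:controlled}

A {\em quadratic phase} is a function $\ii^{\varphi(b)}(-1)^{q(b)}$, where $\varphi$ is a linear form with values in $\{0,1\}$ and $q$ is a Boolean polynomial of degree at most two.
Quadratic phases are closed under multiplication, because $\ii^{\varphi}\ii^{\varphi'}=\ii^{\varphi\oplus\varphi'}(-1)^{\varphi\varphi'}$.
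Consider an ordered product of Pauli operators, each raised to a bit of $b$, such as \cref{eq:checkpoint}.
Moving its $Z$ factors to the left puts it in the form
\begin{align}
\label{eq:normal}
\Phi(b)\,Z(z(b))\,X(x(b)),
\end{align}
with $x,z$ linear and $\Phi$ a quadratic phase.
We first show how to apply $\Phi$.
We allow cubic terms, which will be needed for CCZ gates.
Let $m=\lceil\log_2(10t+2)\rceil$.

\begin{lemma}
\label{lem:phase}
Let $\Phi$ be a quadratic phase, and let $Q$ be a sum of at most $\kappa\ell$ products of three affine forms in $b$.
There is a toy circuit of cost $O(r+\kappa m)$ which, with at most $t$ faults, acts exactly as multiplication by $\Phi(b)(-1)^{Q(b)}$.
It uses one scratch cell and one additional register at a time.
If $Q=0$, all its gates are Clifford.
\end{lemma}

\begin{proof}
Let $K=\F_{2^m}$ and $n_0=\lfloor\ell/(3m)\rfloor$.
Since $3m\leq12t<\ell$, we have $n_0\geq\ell/(6m)$.
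Equip $A=K^{n_0}$ with the coordinatewise product, and let $\Tr:A\to\F_2$ be the sum of the traces of the coordinates.
An element of $A^3$ fits in one cell.
Fix a basis of $A$ over $\F_2$ that is orthonormal for the form $\Tr(aa')$~\cite{sl}.
The Hamming weight in this basis satisfies
\begin{align}
\label{eq:weight}
\ii^{\wt(a+a')}=\ii^{\wt(a)}\,\ii^{\wt(a')}(-1)^{\Tr(aa')} .
\end{align}

{\em Grouping the terms.}
Up to a constant, $q$ is a sum of $O(r\ell)$ products $b_jq_j(b)$ with $q_j$ affine.
Using the orthonormal basis, a sum of $mn_0$ such products is $\Tr(G_1G_2G_3)$, where $G_1,G_2$ are affine maps from $b$ to $A$ and $G_3=1$.
A sum of $n_0$ terms of $Q$ also has the form $\Tr(G_1G_2G_3)$ with affine $G_j$: give each term its own coordinate of $A$, and multiply its first factor by an element of trace one.
Thus $q+Q$ is a sum of $O(r+\kappa m)$ such traces.
Taking them $t$ at a time, it suffices to apply
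\begin{align}
\label{eq:group}
\ii^{\varphi(b)}(-1)^{\sum_{i=1}^t\Tr(G_{i1}G_{i2}G_{i3})}
\end{align}
at cost $O(t)$.
We take $\varphi=0$ in all groups but one.

{\em Sharing.}
Choose distinct points $\pi_0,\dots,\pi_t$ and $\alpha_0,\dots,\alpha_{9t}$ in $K$, and let $N$ be the monic polynomial whose roots are the $\pi_i$.
Let $G_{01}$ be $\varphi(b)$ times the first basis vector of $A$, and let $G_{02}=G_{03}=0$.
For $j=1,2,3$, let $I_j$ be the polynomial over $A$ of degree at most $t$ with $I_j(\pi_i)=G_{ij}$ for all $i$.

Open a {\em mask} register of size $2t$.
Read its value as three polynomials $R_1,R_2,R_3$ over $A$ of degree less than $2t$, ignoring unused bits.
The polynomials $S_j=I_j+NR_j$ have degree at most $3t$ and are affine functions of the registers.
The $k$th {\em share} is $(S_1(\alpha_k),S_2(\alpha_k),S_3(\alpha_k))\in A^3$.

By interpolation, and because every element of $K$ is a square, there are $\lambda_k,\nu_k\in K$ such that
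\begin{align*}
\sum_k\lambda_kS(\alpha_k)=\sum_{i=1}^tS(\pi_i),\qquad
\sum_k\nu_k^2S(\alpha_k)=S(\pi_0)
\end{align*}
for every polynomial $S$ of degree at most $9t$.
For each $k$, perform the following {\em pass}.
Prepare the scratch cell in $\ket0$, and add the $k$th share to it by one step and one Pauli gate.
Apply to this cell the diagonal gate
\begin{align*}
\Theta_k(a_1,a_2,a_3)=\ii^{\wt(\nu_ka_1)}(-1)^{\Tr(\lambda_ka_1a_2a_3)} .
\end{align*}
Then add the share again and discard the cell.

Without faults, the passes apply \cref{eq:group} multiplied by
\begin{align*}
\chi(S_1)=\ii^{-\wt(S_1(\pi_0))}\prod_k\ii^{\wt(\nu_kS_1(\alpha_k))} .
\end{align*}
By \cref{eq:weight} and the choice of the $\nu_k$, we have $\chi(S+S')=\chi(S)\chi(S')$ for polynomials of degree at most $3t$.
So $\chi(S_1)$ is a known linear sign, up to a constant, and we cancel it.

{\em Faults.}
Let $B$ be the set of faulty passes, so that $|B|\leq t$.
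Pauli faults shift the content of the scratch cell by constants and contribute signs that depend on this content.
The cell therefore ends in a state independent of the registers, and a faulty pass multiplies the state by some function of its share.
Divide this function by $\Theta_k$ and expand it in characters of $A^3$.
The total deviation from \cref{eq:group} is a linear combination of the signs
\begin{align*}
(-1)^{\sum_{k\in B}\sum_j\Tr(\varepsilon_{kj}S_j(\alpha_k))},\qquad \varepsilon_{kj}\in A .
\end{align*}
Such a sign puts the mask in the $X$-basis state labeled by
\begin{align*}
\sum_{k\in B}\varepsilon_{kj}N(\alpha_k)\alpha_k^{\,i},\qquad 0\leq i<2t,\quad j=1,2,3 .
\end{align*}
For each $j$ and each coordinate of $A$, this is the syndrome of a generalized Reed--Solomon code of distance $2t+1$, since $N(\alpha_k)\neq0$.
Closing the mask therefore selects a single $\varepsilon$, which the Berlekamp--Massey algorithm finds.
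What remains of the deviation is the same sign with $I_j$ in place of $S_j$.
Up to a constant it is a known linear sign in $b$, and we cancel it.

If $Q=0$, take $S_3=1$ and omit the third component of the shares.
The gates $\Theta_k$ are then Clifford.
\end{proof}

\begin{lemma}
\label{lem:controlled}
There is a toy circuit of cost $O(n)$ for the controlled operator \eqref{eq:normal}.
With $f\leq t$ faults, it acts as that operator, preceded and followed by Pauli errors on a common set of at most $f$ memory cells.
\end{lemma}

\begin{proof}
Apply $\Phi$ using \cref{lem:phase}.
On each memory cell $j$, perform the step $X(x_j(b))$ and then the step $Z(z_j(b))$.
The cells may be treated in any order.

Faults in the circuit for $\Phi$ have no effect.
Any other fault inserts Pauli errors on a single memory cell.
Errors that precede both steps on this cell move to the start of the circuit, and those that follow both move to the end.
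For an error between the two steps, the $X$ part commutes with the first step and moves to the start.
The $Z$ part commutes with the second step and moves to the end.
\end{proof}

\section{Control registers made of noisy cells}
\label{sec:registers}

We store a register in a good quantum LDPC code, with one code block on each layer.
Binary matrices with $M$ columns act on $V^M$ layer by layer.
The following statement is derived from the decoder of~\cite{lz2} in \cref{app:standard}.

\begin{proposition}
\label{prop:ldpc}
Fix a constant $\Gamma$ and let $\rho\leq3r$.
There are binary matrices $H$ and $L$ with $M$ columns, where $\Gamma t\leq M=O(r)$, with the following properties.
The matrix $H$ has $O(M)$ rows, whose weight is bounded independently of $\Gamma$.
The matrix $L$ has $\rho$ rows, which are independent modulo the rows of $H$.
For $x,z\in V^M$ with at most $\Gamma t$ non-zero cells, one can compute in polynomial time
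\begin{enumerate}
\item[(a)] $Lx$ from $Hx$;
\item[(b)] $\sigma$ from $L^T\sigma+H^Tu+z$, for any $\sigma$ and $u$.
\end{enumerate}
\end{proposition}

\begin{lemma}
\label{lem:registers}
Every toy circuit can be realized with $O(r)$ additional cells.
Ordinary operations are unchanged.
A step takes $O(r)$ operations, an opening or closing takes $O(tr)$, and each fault adds at most $O(r)$.
All the added gates are Clifford.
If at most $t$ faults occur during the life of each register, the realization acts as the toy circuit, with at most one toy fault for each actual fault, at the same place in the circuit.
\end{lemma}

\begin{proof}
A register occupies $M$ cells.
When the toy state is $\sum_b\ket b\ket{\psi(b)}$, the actual state will be
\begin{align}
\label{eq:invariant}
\sum_{c\in\ker H}(-1)^{z\cdot c}\,\ket{c+x}\,\ket{\psi(Lc+\gamma)} .
\end{align}
Here $\gamma\in V^\rho$ is fixed at the opening, and $L$ maps $\ker H$ onto $V^\rho$.
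An $X$ error on the register changes the {\em shift} $x$, and a $Z$ error changes $z$.
Initially $z=0$, while $x$ is arbitrary.
We will see that $f$ faults change $x$ and $z$ on at most $\Gamma f$ cells, for a constant $\Gamma$ that does not depend on $M$.
We use this $\Gamma$ in \cref{prop:ldpc}.

{\em Rounds.}
A {\em round} measures $Hv$, where $v\in V^M$ is the content of the register.
For each row of $H$, it adds the relevant cells to a fresh ancilla cell by stacked CNOT gates and measures the ancilla.
Moved to the end of the round, a fault changes some outcomes and leaves Pauli errors on $O(1)$ register cells.
Thus rounds preserve the form \eqref{eq:invariant}.

Call a round {\em clean} if no fault hits the register or its ancillas during the round.
A clean round $k$ returns $Hx_k$, where $x_k$ is the current shift.
Let $\Delta(k,j)$ be the result of algorithm (a) on the sum of the outcomes of rounds $k$ and $j$.
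If both rounds are clean, then
\begin{align}
\label{eq:delta}
\Delta(k,j)=Lx_k+Lx_j .
\end{align}
Otherwise we assume nothing about $\Delta(k,j)$, and we set it to zero if the algorithm fails to return in time.

{\em Opening.}
Prepare the $M$ cells in $\ket+^{\otimes\ell}$ and run $4t+1$ rounds.
The first one projects on a coset of $\ker H$.
This gives \cref{eq:invariant} for any $\gamma$, since $\psi$ does not yet depend on $b$.
At least $3t+1$ of these initial rounds are clean.

Say that two initial rounds $k,k'$ {\em agree} if $\Delta(k,j)+\Delta(k',j)$ takes the same value for at least $3t+1$ initial rounds $j$.
Clean rounds agree with each other, by \cref{eq:delta}.
So we can select a round $k_0$ that agrees with at least $t+1$ rounds.
One of those is clean, even if $k_0$ is not.
Consequently there is a $\gamma$ such that
\begin{align*}
\Delta(k_0,k)=Lx_k+\gamma
\end{align*}
for at least $2t+1$ clean initial rounds $k$.
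This defines $\gamma$.
For a later round $j$, let $\beta$ be the most frequent value of $\Delta(k_0,k)+\Delta(k,j)$ over the $4t+1$ initial rounds $k$.
If round $j$ is clean, then
\begin{align}
\label{eq:offset}
\beta=Lx_j+\gamma .
\end{align}

{\em Steps.}
Conjugating the target by a stacked Hadamard gate reduces all steps to $Z(\lambda(b))$.
Concatenate the open registers, so that our notation covers all of them.
Write $\lambda(Lv)=\sum_iB_iv_i$, where $i$ runs over the register cells and the $B_i$ are $\ell\times\ell$ matrices.

Take an expander graph with $O(r)$ vertices, including a distinct vertex $i$ for each register cell.
Its degree is at most $d$, and each set $S$ of at most half the vertices has at least $\eta|S|$ outgoing edges, for constants $d$ and $\eta>0$~\cite{hlw}.
Proceed as follows.
\begin{enumerate}
\item For each vertex, prepare a cell in $\ket0$ and apply a stacked CNOT from the target to it. Call these cells {\em copies}.
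\item For each edge, measure the sum of its two copies through an ancilla cell. If some outcome is non-zero, release the copies as in item 5 and start again.
\item Run a round on each open register and compute $\beta$.
\item For each register cell $i$, apply the sign $(-1)^{a_i\cdot B_iv_i}$, where $a_i$ is the content of copy $i$. Then apply $Z(\lambda(\beta))$ to the target.
\item Release the copies: measure them in the $X$ basis, and apply $Z$ of the sum of the outcomes to the target.
\end{enumerate}
Since $\ell\geq2$, each $B_i$ is a sum of two invertible matrices~\cite{zelinsky}.
Each sign in item 4 is therefore made of two stacked CZ gates, conjugated by invertible linear maps within the register cell.
A fault among these gates is equivalent to a Pauli error on the same two cells after the sign.
The procedure takes $O(r)$ operations, and each restart requires a new fault.
An abandoned attempt does not interact with the registers and leaves at most a Pauli error on the target.

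Consider the final attempt of a step with $f$ faults, and let $\ket a$ be the state of the target when it begins.
At the start of item 2, copy $i$ holds $a+u_i$, where $u_i$ depends only on the faults.
An edge whose endpoints have different $u_i$ passes its test only if a fault hits one of its copies or its ancilla.
Each fault hits at most one copy, so there are at most $df$ such edges.

Group the vertices by the value of $u_i$.
By expansion, the groups with at most half the vertices contain at most $2df/\eta$ vertices in total.
For $\Gamma>2d/\eta$ this is less than the number of vertices, so one larger group contains all the others.
Let $u$ be its value.
At most $f$ copies are hit by later faults.
When it is used in item 4, copy $i$ thus holds $a+u+\epsilon_i$, with $\epsilon_i\neq0$ for at most $(2d/\eta+1)f$ indices.

Let $x'_i$ be the shift of register cell $i$ at that moment.
On the term $c$ of \cref{eq:invariant}, with $b=Lc+\gamma$, the signs of item 4 have total exponent
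\begin{multline*}
\sum_i(a+u+\epsilon_i)\cdot B_i(c_i+x'_i)
=(a+u)\cdot\lambda(b)\\
+a\cdot\lambda(Lx'+\gamma)+\sum_i\epsilon_i\cdot B_ic_i+\text{const}.
\end{multline*}
The first term is the desired step, conjugated by $X(u)$ on the target.
The second is a $Z$ error on the target.
The third changes $z$ on $O(f)$ cells.
The other effects of the faults are a constant shift of the target, signs linear in $a$, and Pauli errors on $O(f)$ register cells.
So the procedure acts as a faulty step, and $x$ and $z$ change on $O(f)$ cells, as announced.

If $f=0$, then $u$ and the $\epsilon_i$ vanish, $x'=x$, and the round of item 3 is clean.
By \cref{eq:offset}, the gate $Z(\lambda(\beta))$ cancels the second term.
The step is then perfect, whatever errors earlier faults have left on the registers.

{\em Closing.}
Measure the $M$ cells in the $X$ basis, absorbing measurement faults into $z$.
Up to a sign, the outcome $\mu$ leaves the state
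\begin{align*}
\sum_{c\in\ker H}(-1)^{(\mu+z)\cdot c}\,\ket{\psi(Lc+\gamma)} .
\end{align*}
This vanishes unless $\mu+z$ is orthogonal to $\ker H\cap\ker L$, that is, unless $\mu=L^T\sigma+H^Tu+z$ for some $\sigma$ and $u$.
In that case it is proportional to $\sum_b(-1)^{\sigma\cdot b}\ket{\psi(b)}$, which is the result of closing the toy register with outcome $\sigma$.
Algorithm (b) recovers $\sigma$.

Finally, a linear sign $(-1)^{\zeta\cdot b}$ commutes with all steps.
It is realized classically, by adding $\zeta$ to the outcome at closing.
\end{proof}

\section{Fault-tolerant syndrome extraction}
\label{sec:extraction}

Let $g_1,\dots,g_{r\ell}$ be commuting Hermitian Pauli operators on the memory, not necessarily independent.
Denote by $\Pi_\sigma$ the projector on their joint eigenspace with syndrome $\sigma$.

\begin{theorem}
\label{thm:extraction}
The $g_i$ can be measured by an adaptive Clifford circuit with $O(r)$ ancilla cells, with the following guarantee.
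If $f\leq t$ faults occur, the circuit uses $O(nr)$ operations and acts as $E'\,\Pi_\sigma E$.
Here $\sigma$ is the reported syndrome, and $E,E'$ are Pauli errors on a common set of at most $f$ cells.
\end{theorem}

\begin{proof}
Open a register $b$ of size $r$, apply $\prod_ig_i^{b_i}$ by \cref{lem:controlled}, and close the register.
Without faults, the outcome $\sigma$ applies $\sum_b(-1)^{\sigma\cdot b}\prod_ig_i^{b_i}$, which is a multiple of $\Pi_\sigma$.
\cref{lem:controlled} describes the effect of faults.
The toy circuit has cost $O(n)$, so \cref{lem:registers} realizes it with $O(nr)$ operations.
\end{proof}

\begin{corollary}
\label{cor:optimal}
Encode the memory in a stabilizer code of rank distance $8t+1$ attaining \cref{eq:optimal}.
Run any stacked Clifford circuit, measure the stabilizers of the output code by \cref{thm:extraction}, and apply a correction of minimum rank.
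Suppose that $f_1$ faults occur in the circuit and $f_2$ in the recovery, with $f_1+f_2\leq t$.
Then the output is correct up to an error on at most $f_2$ cells.
\end{corollary}

\begin{proof}
The output code has at most $r\ell$ generators, and it has rank distance $8t+1$ by \cref{lem:rank}.
The error that reaches $\Pi_\sigma$ has rank at most $4f_1+2f_2\leq4t$.
The correction therefore cancels it up to a stabilizer.
Only $E'$ and the faults in the correction gates remain.
\end{proof}

The same proof covers the codes of~\cite{dz}.
For $\ell\geq n$, the size of the circuit is within a constant factor of the unprotected one, which couples each of $r$ ancilla cells to the support of its generators.
Indeed, a non-trivial stabilizer of an optimal code has rank greater than $\min(\ell,2n)-8t$~\cite[Theorem~3.3]{mo}.
It thus acts on more than $n/4$ cells, and the unprotected circuit has more than $nr/4$ gates.

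\section{Fault-tolerant stacked implementation of a quantum circuit}
\label{sec:main}

Consider an $n$-qubit circuit
\begin{align*}
C=C_TD_{T-1}C_{T-1}\cdots D_1C_1 .
\end{align*}
The {\em segments} $C_j$ consist of one-qubit and two-qubit Clifford gates, $s$ in total.
Each $D_j$ is a possibly empty set of CCZ gates on disjoint qubits, with $\tau$ such gates in total.

Our implementation runs the stacked segments unchanged.
It places a sub-circuit called a {\em junction} before the first segment, between consecutive segments, and after the last one.
A {\em window} is a segment together with its two adjacent junctions.

\begin{theorem}
\label{thm:main}
There is such an implementation on $n+O(r)$ cells, with polynomial-time classical processing, with the following guarantee.
If every window contains at most $t$ faults, then it uses
\begin{align*}
s+O(nrT+r\tau\log2t)
\end{align*}
operations and acts as $E_{\rm out}\,C^{\otimes\ell}E_{\rm in}$.
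The Pauli error $E_{\rm in}$ affects at most one cell per fault in the first junction, and $E_{\rm out}$ at most one cell per fault in the last.
If the input is the all-zero state, prepared within the first junction, then $E_{\rm in}$ can be eliminated.
\end{theorem}

Errors such as $E_{\rm in}$ and $E_{\rm out}$ cannot be avoided with unencoded inputs and outputs, since a fault may hit a cell before its first operation or after its last.

\begin{proof}
We describe a toy circuit in which each register lives within one window, and then apply \cref{lem:registers}.
Let $\ket\psi$ be the current state of the ideal computation on the input modified by $E_{\rm in}$.
We maintain the protected form of $F\ket\psi$, where the {\em frame} $F$ is a known Pauli operator, up to errors that the next checkpoint will identify.

{\em Clifford segments.}
The first junction opens a register and applies $P(b)$ by \cref{lem:controlled}.
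The errors that this lemma places before $P(b)$ form $E_{\rm in}$, and we set $F=I$.

Each stacked segment $U$ is followed by a checkpoint, also executed by \cref{lem:controlled}.
Three kinds of errors separate two consecutive controlled operators: those placed after the first, the faults of the segment, and those placed before the second.
They come from at most $t$ faults, each on at most two cells.
By \cref{lem:rank}, they amount to an error $E$ of rank at most $4t$ after $U$.
\cref{lem:checkpoint} identifies $E$ and leaves the protected form of $F'U\ket\psi$, with the known frame $F'=EUFU^\dagger$.

The last junction is a checkpoint without $b'$ and $P(b')$, followed by the removal of the frame, cell by cell.
The errors placed after its controlled operator, and any later faults, form $E_{\rm out}$.

For the all-zero input, write $P(b)\ket0=\Phi(b)X(x(b))\ket0$, with $\Phi$ a quadratic phase.
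Let the first junction apply $\Phi(b)X(x(b))$ instead of $P(b)$.
The $Z$ part of $E_{\rm in}$ acts trivially on the input.
Its $X$ part commutes with this operator, so the first checkpoint identifies it with the other errors.

{\em Diagonal gates at a checkpoint.}
We use a variant of gate teleportation~\cite{zlc}.
Let $J$ be a set of at most $3r$ memory cells.
Let $D$ be a diagonal gate on $J$, whose entries $D(a_J)$ form a phase covered by \cref{lem:phase}.
Open two more registers $w,y\in V^J$ and replace \cref{eq:checkpoint} by
\begin{align}
\label{eq:copy}
(-1)^{w\cdot y}\,P(b')\,Z_J(w)\,UP(b)^\dagger U^\dagger ,
\end{align}
where $Z_J(w)$ acts on the cells of $J$.
This is again of the form \eqref{eq:normal}, and closing $b$ identifies $E$ as before.

Write $U\ket\psi=\sum_a\psi_a\ket a$, and let $X(e)$ be the $X$ part of $F'$.
Then $Z_J(w)$ multiplies $F'\ket a$ by $(-1)^{w\cdot(a_J+e_J)}$.
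Closing $w$ with outcome $\mu$ therefore leaves
\begin{align*}
\sum_{b',a}\psi_a\,\ket{b'}\,\ket{y=a_J+e_J+\mu}\,P(b')F'\ket a .
\end{align*}
Given an estimate $\hat e$ of $e$, apply the phase $D(y+\mu+\hat e_J)$ by \cref{lem:phase}, and close $y$.
Its outcome $\nu$ contributes the sign $(-1)^{\nu\cdot a_J}$, which we absorb by taking $F'Z_J(\nu)$ as the new frame.
The gate applied to $U\ket\psi$ is then
\begin{align}
\label{eq:shifted}
\ket a\mapsto D(a_J+e_J+\hat e_J)\ket a .
\end{align}
If $b$ is closed before the phase is applied, we know $e$, and we obtain exactly $D$.

{\em Sets of CCZ gates.}
A non-empty $D_j$ may act on more than $3r$ cells.
Its junction consists of three checkpoints.
The first is the ordinary checkpoint that follows $C_j$, and the other two have $U=I$.

For the second checkpoint, split $D_j$ into $O(n/r)$ batches of at most $r$ gates.
Give batch $i$, with support $J_i$, its own registers $w_i,y_i$.
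Let $X(x'(b'))$ be the $X$ part of $P(b')$.
The operator \eqref{eq:copy}, taken over all the batches, equals
\begin{align*}
\Big(\prod_i(-1)^{w_i\cdot(y_i+x'(b')_{J_i})}Z_{J_i}(w_i)\Big)W(b,b') .
\end{align*}
In its form \eqref{eq:normal}, the registers $w_i,y_i$ appear only in one quadratic phase and in the $Z$ steps on $J_i$.
We treat the batches in turn.
For batch $i$, we open $w_i$ and $y_i$, perform the steps on $J_i$, and apply that quadratic phase.
We then close $w_i$, apply the cubic phase of the stacked CCZ gates of the batch, and close $y_i$.
For $\hat e$ we use the $X$ part of the frame after the first checkpoint.
The steps on the other cells, the phase of $W$ and the closing of $b$ come last.

Once the steps and the quadratic phase of batch $i$ are done, its remaining instructions involve only $w_i$ and $y_i$, and commute with the rest of the checkpoint.
Hence \cref{lem:controlled} and \cref{eq:shifted} hold as if all batches had been treated together.
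At most five registers are open at a time: $b$, $b'$, $w_i$, $y_i$ and a mask.

Closing $b$ reveals the error that occurred between the first two checkpoints, whose $X$ part is $X(e+\hat e)$.
No segment has spread this error, so it affects at most $t$ cells.
Shifting the arguments of a cubic monomial changes it by a polynomial of degree at most two.
The gate that we applied thus differs from $D_j^{\otimes\ell}$ by a known quadratic phase, supported on at most $t$ of the CCZ gates, hence on at most $3t$ cells.
The third checkpoint takes these cells as $J$, closes its old register before applying the phase, and cancels the difference exactly.

{\em Size.}
An ordinary checkpoint has cost $O(n)$, and so do the first junction and the third checkpoint above.
A batch of $\kappa$ gates adds $O(r+\kappa m)$.
The junctions therefore have total cost $O(nT+\tau m)$.
\cref{lem:registers} multiplies this by $O(r)$ and leaves the $s$ gates of the segments unchanged.
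Restarts add $O(tr)$ operations per junction.
\end{proof}

Take $\ell\geq n$ and a Clifford circuit, with $T=1$.
The protocol then tolerates any $t$ faults using $s+O(nt)$ operations, so its gate overhead tends to one when $s/(nt)$ grows.
The number $O(t)$ of additional cells is optimal up to a constant.
Indeed, by the quantum Singleton bound~\cite{rains}, storing the memory against $t$ cell faults already takes $n+4t$ cells.

Longer circuits can be cut into several segments.
The next statement uses the independent faults of~\cite{dz}, now affecting every operation.
As in that model, waiting cells are noiseless.

\begin{corollary}
\label{cor:random}
Let $\ell\geq n$, and let each operation be faulty independently with probability $0<p\leq c/n$, where $c>0$ is a small enough constant.
A Clifford circuit with $s\geq1$ gates can be implemented on $n+O(t)$ cells with at most $(1+O(np))s+O(nt)$ operations, so that it acts as in \cref{thm:main} with probability at least $1-s2^{-t}$.
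\end{corollary}

\begin{proof}
Let $c_0nt$ bound the size of a junction with at most $t$ faults, where $c_0\geq1$, and abort if a junction exceeds this size.
Take $c=1/(24c_0)$ and cut the circuit into segments of at most $\lfloor t/(12p)\rfloor$ gates, with $T\leq\min(s,1+24ps/t)$.
A window has at most $t/(6p)$ operations.
It contains more than $t$ faults with probability at most $(t/6)^{t+1}/(t+1)!\leq2^{-t}$.
A union bound over the windows gives the probability, and the total size is $s+O(ntT)$.
\end{proof}

\section{Conclusion}

Rank-metric protection of a stacked memory does not require perfect quantum components.
The optimal codes keep their correction capability under noisy syndrome extraction.
Checkpoints extend the protection to encoding, unencoding and non-Clifford gates, while each Clifford gate of the circuit remains a single operation.
With the all-zero input, \cref{thm:main} is a factory for $\ell$ copies of $C\ket0$, such as encoded stabilizer states or encoded CCZ states.
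It never rejects its output, and each fault damages at most one qubit per copy.

The construction has several limitations.
A gate within a cell counts as one operation and one fault location, although its decomposition into qubit gates has size polynomial in $\ell$.
The constants inherited from good LDPC codes are large, and we assume that any two cells can interact.
We have not optimized the depth, which matters when waiting cells are noisy.
Lastly, \cref{cor:random} needs a noise rate of order $1/n$, because a checkpoint spends $O(nt)$ operations to correct $t$ faults.
We do not know whether substantially smaller checkpoints exist for arbitrary Clifford segments.

\begin{thebibliography}{99}

\bibitem{shor} P.~W. Shor, Fault-tolerant quantum computation, in {\em Proc. 37th FOCS} (1996).

\bibitem{dz} N.~Delfosse and G.~Z\'emor, Correction of circuit faults in a stacked quantum memory using rank-metric codes, arXiv:2411.09173.

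\bibitem{nm} R.~Nizuka and R.~Matsumoto, Construction of quantum rank-metric codes using Hermitian orthogonality, arXiv:2605.02571.

\bibitem{kim} M.~Kim, S.~Lee, J.~Jeon, and Y.-S. Kim, Singleton-optimal rank-metric CSS codes: equality structure and exact projected-recovery radii, arXiv:2609.36465.

\bibitem{mo} R.~Matsumoto and F.~\"Ozbudak, Singleton bounds and optimal stabilizer constructions for quantum rank-metric codes, arXiv:2612.30645.

\bibitem{roffe} J.~Roffe, D.~Headley, N.~Chancellor, D.~Horsman, and V.~Kendon, Protecting quantum memories using coherent parity check codes, Quantum Sci. Technol. {\bf 3}, 035010 (2018).

\bibitem{debroy} D.~M. Debroy and K.~R. Brown, Extended flag gadgets for low-overhead circuit verification, Phys. Rev. A {\bf 102}, 052409 (2020).

\bibitem{berg} E.~van den Berg {\em et al.}, Single-shot error mitigation by coherent Pauli checks, Phys. Rev. Research {\bf 5}, 033193 (2023).

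\bibitem{martiel} S.~Martiel and A.~Javadi-Abhari, Low-overhead error detection with spacetime codes, arXiv:2504.15725.

\bibitem{brun} T.~Brun, I.~Devetak, and M.-H. Hsieh, Correcting quantum errors with entanglement, Science {\bf 314}, 436 (2006).

\bibitem{fujiwara} Y.~Fujiwara, Quantum error correction via less noisy qubits, Phys. Rev. Lett. {\bf 110}, 170501 (2013).

\bibitem{pk} P.~Panteleev and G.~Kalachev, Asymptotically good quantum and locally testable classical LDPC codes, in {\em Proc. 54th STOC} (2022).

\bibitem{lz1} A.~Leverrier and G.~Z\'emor, Quantum Tanner codes, in {\em Proc. 63rd FOCS} (2022).

\bibitem{lz2} A.~Leverrier and G.~Z\'emor, Decoding quantum Tanner codes, IEEE Trans. Inf. Theory {\bf 69} (2023), arXiv:2208.05537.

\bibitem{spidercat} A.~B. Khesin, S.~M. Li, B.~Po\'or, B.~Rodatz, J.~van de Wetering, and R.~Yeung, SpiderCat: optimal fault-tolerant cat state preparation, arXiv:2603.05391.

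\bibitem{fy} M.~Franklin and M.~Yung, Communication complexity of secure computation, in {\em Proc. 24th STOC} (1992).

\bibitem{abo} D.~Aharonov and M.~Ben-Or, Fault-tolerant quantum computation with constant error rate, SIAM J. Comput. {\bf 38}, 1207 (2008).

\bibitem{anker} B.~Anker and M.~Marvian, Universal fault tolerance with non-transversal Clifford gates, arXiv:2510.08402.

\bibitem{cfg} M.~Christandl, O.~Fawzi, and A.~Goswami, Fault-tolerant quantum input/output, arXiv:2408.05260.

\bibitem{gg} L.~Golowich and V.~Guruswami, Constant-overhead injection into quantum codes, arXiv:2609.39345.

\bibitem{delsarte} P.~Delsarte, Bilinear forms over a finite field, with applications to coding theory, J. Combin. Theory A {\bf 25}, 226 (1978).

\bibitem{gabidulin} E.~M. Gabidulin, Theory of codes with maximum rank distance, Probl. Inf. Transm. {\bf 21}, 1 (1985).

\bibitem{sl} G.~Seroussi and A.~Lempel, Factorization of symmetric matrices and trace-orthogonal bases in finite fields, SIAM J. Comput. {\bf 9}, 758 (1980).

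\bibitem{hlw} S.~Hoory, N.~Linial, and A.~Wigderson, Expander graphs and their applications, Bull. Amer. Math. Soc. {\bf 43}, 439 (2006).

\bibitem{zelinsky} D.~Zelinsky, Every linear transformation is a sum of nonsingular ones, Proc. Amer. Math. Soc. {\bf 5}, 627 (1954).

\bibitem{zlc} X.~Zhou, D.~W. Leung, and I.~L. Chuang, Methodology for quantum logic gate construction, Phys. Rev. A {\bf 62}, 052316 (2000).

\bibitem{rains} E.~M. Rains, Nonbinary quantum codes, IEEE Trans. Inf. Theory {\bf 45}, 1827 (1999).

\end{thebibliography}

\appendix

\section{Proofs of the standard facts}
\label{app:standard}

\begin{proof}[Proof of \cref{lem:rank}]
Conjugation by a stacked Clifford circuit multiplies $(x|z)$ on the right by an invertible matrix.
A fault on two cells has at most four non-zero columns.
The matrices of the propagated faults add, and rank is subadditive.
\end{proof}

\begin{proof}[Proof of \cref{prop:gabidulin}]
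Let $N=\max(\ell,2n)$ and $N'=\min(\ell,2n)$, so that $N'>8t$.
After transposing it if necessary, read $(x|z)$ as a vector $(e_1,\dots,e_{N'})$ over $\F_{2^N}$.
Choose $\alpha_1,\dots,\alpha_{N'}$ in this field, independent over $\F_2$.
The sums $\sum_je_j\alpha_j^{2^i}$, for $0\leq i<8t$, form the syndrome of a Gabidulin code of rank distance $8t+1$.
The decoder of~\cite{gabidulin} recovers from them any error of rank at most $4t$, in polynomial time.

The syndrome has $8tN\leq r\ell$ bits.
Each bit is a linear form in $(x|z)$, and so it records the commutation of the error with some Hermitian Pauli operator.
These operators, completed with identities, are the $h_i$.
\end{proof}

\begin{proof}[Proof of \cref{prop:ldpc}]
Quantum Tanner codes~\cite{lz1} are CSS codes of constant rate, with a linear number of checks of bounded weight.
Their construction over the groups $\mathrm{PSL}_2(q^i)$, with $q$ fixed, gives consecutive lengths in bounded ratio.
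By~\cite{lz2}, there is a constant $\delta>0$ such that, at length $M$, any $X$ or $Z$ error of weight at most $\delta M$ is recovered from its syndrome in polynomial time, up to a stabilizer.

Choose a length $M=O(r)$ with at least $\rho$ logical qubits and $\delta M\geq\Gamma t$.
Let $H$ and $H'$ be the matrices of $Z$ checks and $X$ checks, and let the rows of $L$ be $\rho$ independent logical $Z$ operators.
Then $H'H^T=0$ and $H'L^T=0$.
We decode each layer separately.

For (a), the decoder returns $x$ modulo the rows of $H'$, and this determines $Lx$.
For (b), multiplying the given vector by $H'$ yields $H'z$, from which the decoder returns $z$ modulo the rows of $H$.
This gives $L^T\sigma$ modulo the rows of $H$, and hence $\sigma$.
\end{proof}

\end{document}
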